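# Complete asymptotic expansions for the steady state of many-server queues in the Halfin–Whitt regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $GI/GI/n+M$ queues, with or without abandonment, that have arrival rate $\lambda$ and $n=\lambda+\beta\sqrt\lambda+O(1)$ servers. The service time distribution belongs to a class that contains the lognormal and all phase-type distributions. We prove that the steady-state delay probability, mean queue length and distribution function have asymptotic expansions to every order in $\lambda^{-1/2}$. The first term is the heavy-traffic approximation. The others are obtained recursively from a Poisson equation for an infinite-dimensional limit process. As an application, adding one constant to the square-root staffing rule gives the optimal number of servers in the $GI/GI/n$ queue, up to a rounding window of width $O(\lambda^{-1/2})$.

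## 1 Introduction

Large service systems are commonly staffed by the square-root rule, which meets an offered load $\lambda$ with about $\lambda+\beta\sqrt\lambda$ servers. This places the system in the regime of Halfin and Whitt (1981), where utilization is close to one and yet a positive fraction of customers do not wait. The basic model is the $GI/GI/n+M$ queue, with renewal arrivals, i.i.d. service times and exponential patience times. There is no formula for its steady state, so one uses the heavy-traffic limit instead.

For phase-type service times, Dai and He (2013) found numerically that this approximation is accurate already at moderate $n$. Dai, Dieker and Gao (2014) justified it by proving that the stationary distributions converge. Braverman and Dai (2017) then bounded the error by $C/\sqrt\lambda$ for Poisson arrivals. These results do not identify the error. This matters in practice: one server changes the delay probability by an amount of order $\lambda^{-1/2}$, so the limit cannot determine the right staffing level, however large the system is. The results also leave out the lognormal service times observed in call centers (Brown et al., 2005).

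This paper determines the error to all orders. Let the mean service time be one, let $n=\lambda+\beta\sqrt\lambda+c$, and let $N$ be the steady-state number of customers. For piecewise smooth $\varphi$ and every $J$, we prove that
$$
\mathbb E\,\varphi\Big(\frac{N-n}{\sqrt\lambda}\Big)=a_0+\frac{a_1}{\lambda^{1/2}}+\cdots+\frac{a_J}{\lambda^{J/2}}+O\big(\lambda^{-(J+1)/2}\big).
$$
Here $a_0$ is the heavy-traffic approximation. The precise statements are Theorem 1 and Corollaries 1 and 2 in Section 3.

In the single-server setting, Siegmund (1979) found the first correction to the diffusion approximation, and Blanchet and Glynn (2006) found the complete expansion. In the many-server setting, corrections are known for the $M/D/n$, $M/M/n$ and $M/M/n+M$ queues (Janssen, van Leeuwaarden and Zwart, 2008, 2011; Zhang, van Leeuwaarden and Zwart, 2012). They are derived from exact formulas; van Leeuwaarden, Mathijsen and Zwart (2019) give a survey. Braverman, Dai and Fang (2024) and Chatterjee, Maguluri and Mukherjee (2026) obtain higher-order approximations for one-dimensional models by Stein's method. For the $GI/GI/n$ queue, Gamarnik and Goldberg (2013) proved tightness and Aghajani and Ramanan (2020) proved convergence. We know of no earlier proof of a correction term for a general class of service times, even the phase-type class with Poisson arrivals.

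Our proof iterates the generator comparison of Gurvich (2014) and Braverman and Dai (2017). Iterating such a comparison to get an expansion is an idea of Barbour (1986) and of Talay and Tubaro (1990). It requires a class of functions that is closed under differentiation and under solving the Poisson equation. Here the limit process is infinite-dimensional and its drift has a kink, so neither Schauder theory nor smooth dependence on the initial state supplies such a class. We construct one in two steps. A Cameron–Martin shift that leaves the total customer count unchanged gives smoothness in all directions parallel to the kink. The Poisson equation then becomes an ordinary differential equation in the one remaining direction. A related change of measure underlies the asymptotic coupling of Aghajani and Ramanan (2019).

The kink also produces terms that live on a bounded number of lattice levels, where the diffusion approximation says nothing. We resolve them with a random walk embedded at arrival times. For renewal arrivals we use a rate conservation identity and a corrected test function, in the manner of Braverman, Dai and Miyazawa (2017) and Braverman and Scully (2024).

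The result has limits. We need a smooth hazard rate and moments of all orders. We do not claim that the series converges, and its coefficients are explicit only in special cases.

Section 2 describes the model and the limit process, and Section 3 states the results. Section 4 introduces the test functions and the Poisson equation. Section 5 derives the expansion. The estimates on which it rests are proved in Appendices A–C.

### Notation

We write $\langle g,y\rangle$ for the action of a measure or distribution $y$ on a function $g$, and $\delta_a$ for the unit mass at $a$. Densities are identified with measures. The symbol $*$ denotes convolution on $\mathbb R$, and functions given on $\mathbb R_+$ are extended by zero. The constant $C$ may change from line to line and may depend on indices such as $m,p,q$. It never depends on $\lambda$ or on time.

## 2 $GI/GI/n+M$ queues and their limit process

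### 2.1 The model and our assumptions

Customers are served in order of arrival by $n$ identical non-idling servers. Service times are i.i.d. with distribution $F$ and mean one, and $\bar F=1-F$. Each waiting customer abandons at rate $\alpha\ge0$, so that $\alpha=0$ gives the $GI/GI/n$ queue. Interarrival, service and patience times are independent.

**Assumption 1.** The interarrival times are i.i.d. copies of $u/\lambda$, where $u>0$ has mean one and finite moments of all orders.

We put $c_a^2=\operatorname{Var}u$ and $\sigma^2=\mathbb Eu^2=1+c_a^2$.

**Assumption 2.** $F$ has a density $f$. The hazard rate $h=f/\bar F$ is infinitely differentiable on $[0,\infty)$, it and each of its derivatives are bounded, and $ah(a)\to\infty$ as $a\to\infty$.

For a phase-type distribution, $|f^{(j)}|\le C\bar F$ and $h$ has a positive limit, so the assumption holds. It also holds for a lognormal distribution, whose hazard rate is flat at zero and of order $(\log a)/a$ at infinity. Assumption 2 implies that $f$ is positive on a half-line and that, for every $p$,
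$$
\frac{\bar F(a+t)}{\bar F(a)}\le C\Big(\frac{1+a}{1+a+t}\Big)^p,\qquad a,t\ge0. \tag{2.1}
$$

The *age* of a customer is the amount of service received, which is zero while the customer waits. Let $\nu(t)$ be the sum of the unit masses at the ages of all customers present. Then $N=\langle1,\nu\rangle$ is the number in the system and $Q=(N-n)^+$ is the queue length. Let $R(t)$ be $\lambda$ times the time until the next arrival. The pair $(\nu,R)$ is a Markov process.

**Assumption 3.** The process $(\nu,R)$ is stationary.

For the existence of a stationary distribution, see Kiefer and Wolfowitz (1955), Kang and Ramanan (2012) and Dai, Dieker and Gao (2014). We omit the time argument for stationary values. We write $\mathbb P^0$ and $\mathbb E^0$ for the Palm law of the state just before an arrival.

### 2.2 Halfin–Whitt scaling and the limit process

Throughout,
$$
n=\lambda+\beta\sqrt\lambda+c,\qquad \varepsilon=\lambda^{-1/2}, \tag{2.2}
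$$
and $\lambda$ is sufficiently large. The pair $(\beta,c)$ ranges over a fixed compact set, on which $\beta>0$ if $\alpha=0$. All estimates are uniform on this set. The diffusion-scaled state is
$$
\tilde Y=\varepsilon(\nu-n\bar F),\qquad \tilde X=\langle1,\tilde Y\rangle=\varepsilon(N-n).
$$

As in Kaspi and Ramanan (2013), the limit of $\tilde Y$ is distribution-valued. For integers $m,p\ge1$ and a linear functional $y$ on $C_c^\infty[0,\infty)$, define the Hilbert norm
$$
\|y\|_{m,p}=\sup\Big\{\langle g,y\rangle:\ \sum_{j=0}^m\int_0^\infty(1+a)^{-2p}g^{(j)}(a)^2\,da\le1\Big\}.
$$
Let $\mathcal Y_m$ be the space on which $\|\cdot\|_{m,p}$ is finite for all $p$, and let $\mathcal Y=\bigcup_m\mathcal Y_m$. Elements of $\mathcal Y$ act on all smooth functions whose derivatives grow at most polynomially. We always write $x=\langle1,y\rangle$. By Sobolev's inequality, $\|\delta_a\|_{1,p}\le C(1+a)^p$. The map $a\mapsto\delta_a$ is $j$ times continuously differentiable in $\mathcal Y_{j+2}$, and its derivatives obey the same bound there.

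Define $A:\mathcal Y_m\to\mathcal Y_{m+1}$ and its semigroup $S_t$ by
$$
\langle g,Ay\rangle=\langle g'-hg,y\rangle,\qquad
\langle g,S_ty\rangle=\Big\langle g(\cdot+t)\frac{\bar F(\cdot+t)}{\bar F(\cdot)},\,y\Big\rangle .
$$
Assumption 2 and (2.1) give, for all $q\ge0$,
$$
\|S_ty\|_{m,p}\le C(1+t)^{-q}\|y\|_{m,p+q}. \tag{2.3}
$$
Put
$$
\kappa=-A\delta_0-\alpha\delta_0,\qquad b(y)=Ay+x^+\kappa-\beta\delta_0,\qquad e=\sigma^{-2}(c_a^2\delta_0+f).
$$
Note that $e$ is a probability measure. Let $M$ be the Wiener process with $\mathbb E\langle g,M(t)\rangle^2=t\sigma^2\langle g^2,e\rangle$. It takes values in $\mathcal Y_1$, because $\int\|\delta_a\|_{1,p}^2\,e(da)<\infty$ for all $p$.

The limit process solves $dY=b(Y)\,dt+dM$. Precisely, for $y\in\mathcal Y$,
$$
Y(t)=S_ty+\int_0^tS_{t-r}\big(X(r)^+\kappa-\beta\delta_0\big)\,dr+\int_0^tS_{t-r}\,dM(r),\qquad X=\langle1,Y\rangle. \tag{2.4}
$$
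Pairing with the function $1$ gives a closed equation for $X$ on $[0,\infty)$:
$$
X=z-\beta+k*X^+,\qquad k=f-\alpha\bar F, \tag{2.5}
$$
where
$$
z(t)=\langle1,S_ty\rangle+\beta\int_t^\infty\bar F(a)\,da+\Big\langle1,\int_0^tS_{t-r}\,dM(r)\Big\rangle .
$$
This Volterra equation has a unique solution. Hence (2.4) defines a Markov process, which stays in $\mathcal Y_m$ if $y\in\mathcal Y_m$ and $m\ge2$. We denote its semigroup by $P_t$. Equation (2.5) has the form found by Reed (2009) and Mandelbaum and Momčilović (2012) for the process-level limit, but we do not use their theorems.

**Proposition 1.** *As $t\to\infty$, $X(t)$ converges in distribution to a random variable $X(\infty)$. Its law does not depend on $y$ and has a bounded density and moments of all orders.*

The proof is in Appendix C.

## 3 The main result

Let $\vartheta\in\mathbb R$. We call $\varphi:\mathbb R\to\mathbb R$ *piecewise smooth with break points $0$ and $\vartheta$* if it is right-continuous and, away from these points, infinitely differentiable with
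$$
|\varphi^{(j)}(x)|\le K_j(1+|x|)^{K_j},\qquad j\ge0 .
$$
The choice $\vartheta=0$ is allowed, and it covers the delay probability and the mean queue length.

**Theorem 1.** *Let Assumptions 1–3 and (2.2) hold, and let $\varphi$ be piecewise smooth with break points $0$ and $\vartheta$. There are numbers $a_i=a_i(\varphi,\beta,c)$, polynomial in $c$ and independent of $\lambda$, such that for every $J\ge0$,*
$$
\Big|\mathbb E\varphi(\tilde X)-\sum_{i=0}^Ja_i\lambda^{-i/2}\Big|\le C\lambda^{-(J+1)/2}, \tag{3.1}
$$
*provided that $\vartheta\sqrt\lambda$ is an integer that is either zero or at least $\lambda^{1/4}$ in absolute value. The constant $C$ and the bounds on the $a_i$ depend on $\varphi$ only through $(K_j)$, and not on $\vartheta$. The same holds for $\mathbb E^0\varphi(\tilde X)$, with its own coefficients. In both cases $a_0=\mathbb E\varphi(X(\infty))$.*

The proof gives a recursion for the coefficients. For Poisson arrivals, $a_1$ is displayed in (5.8). Taking $\varphi=1_{[0,\infty)}$, $\varphi(x)=x^+$ and $\varphi=1_{[\vartheta,\infty)}$ gives the following.

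**Corollary 1.** *There are constants $d_i,q_i$ and bounded functions $G_i$, depending on $(\beta,c)$, such that for every $J$,*
$$
\begin{aligned}
\mathbb P^0(N\ge n)&=\sum_{i=0}^Jd_i\lambda^{-i/2}+O(\lambda^{-(J+1)/2}),\\
\mathbb EQ&=\sum_{i=0}^Jq_i\lambda^{(1-i)/2}+O(\lambda^{-J/2}),\\
\mathbb P(N\ge n+l)&=\sum_{i=0}^JG_i(l/\sqrt\lambda)\,\lambda^{-i/2}+O(\lambda^{-(J+1)/2}).
\end{aligned}
$$
*The last expansion is uniform over integers $l$ with $l=0$ or $|l|\ge\lambda^{1/4}$.*

The mean time in queue is $\mathbb EQ/\lambda$ and the fraction of customers who abandon is $\alpha\mathbb EQ/\lambda$, so these have complete expansions too. The next corollary extends the refined staffing rule of Janssen, van Leeuwaarden and Zwart (2011) from $M/M/n$ to $GI/GI/n$.

**Corollary 2.** *Let $\alpha=0$, fix $\beta>0$, and put $\tau=\mathbb P(X(\infty)\ge0)$. Let $n^*(\lambda)$ be the least $n>\lambda$ whose delay probability is at most $\tau$. There are constants $c^*$ and $C$ such that, for large $\lambda$,*
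$$
\big\lceil\lambda+\beta\sqrt\lambda+c^*-C\lambda^{-1/2}\big\rceil\le n^*(\lambda)\le\big\lceil\lambda+\beta\sqrt\lambda+c^*+C\lambda^{-1/2}\big\rceil .
$$

## 4 Our test functions and a Poisson equation

Put $y^\perp=y-\langle1,y\rangle e$. We use the coordinates $y=xe+w$, where $w=y^\perp$ lies in $\mathcal W=\{w\in\mathcal Y:\langle1,w\rangle=0\}$. Directions in $\mathcal W$ are called *tangential*. The choice of $e$ makes $\langle1,M\rangle$ and $M^\perp$ uncorrelated. Thus
$$
M=\sigma Be+M^\perp, \tag{4.1}
$$
where $B$ is a standard Brownian motion independent of $M^\perp$.

The generator of $Y$ is
$$
L\Phi=D\Phi[b]+\frac{\sigma^2}2\int D^2\Phi[\delta_a,\delta_a]\,e(da)
=\frac{\sigma^2}2\partial_x^2\Phi+b_0\,\partial_x\Phi+L^\perp\Phi, \tag{4.2}
$$
where $b_0=\langle1,b\rangle$ and
$$
L^\perp\Phi=D_w\Phi[b^\perp]+\frac{\sigma^2}2\int D_w^2\Phi[\delta_a^\perp,\delta_a^\perp]\,e(da).
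$$
There is no mixed term in (4.2), because $\int\delta_a^\perp\,e(da)=0$.

We use two classes of functions $\Phi(x,w)$.

* **The class $\mathcal T$.** The function is Borel in $x$, and for all $m,j$ there are $p,C$ with the following property. For each $x$, $\Phi(x,\cdot)$ is $j$ times continuously differentiable on $(\mathcal W\cap\mathcal Y_m,\|\cdot\|_{m,p})$, and its derivatives of orders $0,\dots,j$ have norm at most $C(1+|x|+\|w\|_{m,p})^C$.
* **The class $\mathcal C$.** The function is right-continuous in $x$, and on $\mathbb R\setminus\{0,\vartheta\}$ every $\partial_x^i\Phi$, $i\ge0$, exists and belongs to $\mathcal T$.

On each interval of $\mathbb R\setminus\{0,\vartheta\}$, a function in $\mathcal C$ extends smoothly to the closure. We call these extensions its *branches*. At a break point, derivatives are those of the right branch. When a function depends on $\beta,c,\vartheta$ or $\varphi$, the constants in these definitions are understood to be uniform in the sense of Theorem 1.

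**Lemma 1.** *Let $V(y)=V_0+x^+V_1+V_2y$, where $V_0,V_1\in\mathcal Y$ and $V_2$ is linear and continuous from each $\mathcal Y_m$ to some $\mathcal Y_{m'}$. If $\Phi\in\mathcal C$, then*
$$
D\Phi(y)[V(y)]\qquad\text{and}\qquad\big\langle a\mapsto D^j\Phi(y)[\delta_a,\dots,\delta_a],\,V(y)\big\rangle
$$
*belong to $\mathcal C$. The same holds in $\mathcal T$ if the directions of differentiation are replaced by their tangential parts.*

*Proof.* The first assertion is the product rule. For the second, fix $m$ and choose $m'\ge m$ with $V(\mathcal Y_m)\subset\mathcal Y_{m'}$. Use the smoothness of $\Phi$ on $\mathcal Y_{m'+2}$. It shows that $a\mapsto D^j\Phi(y)[\delta_a,\dots,\delta_a]$ has $m'$ derivatives of polynomial growth in $a$ and $y$, and that so does each of its derivatives in $y$. The pairing is therefore defined, and the product rule gives the required bounds. The argument for $\mathcal T$ is identical. ∎

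The next proposition is the analytic core of the paper. Appendix C contains its proof.

**Proposition 2.** *Let $\Phi\in\mathcal C$. The limit $\pi(\Phi)=\lim_{t\to\infty}P_t\Phi(y)$ exists and does not depend on $y$. The function*
$$
v=-\int_0^\infty\big(P_t\Phi-\pi(\Phi)\big)\,dt
$$
*belongs to $\mathcal C$, both $v$ and $Dv$ are continuous across the break points, and $Lv=\Phi-\pi(\Phi)$.*

## 5 Our test functions and the diffusion-scaled processes

We need one estimate on the queue itself. It is proved in Appendix B.

**Lemma 2.** *For all $p$ and $q$, $\ \mathbb E\|\tilde Y\|_{3,p}^q+\mathbb E^0\|\tilde Y\|_{3,p}^q+\mathbb ER^q\le C$.*

Put $y^\circ=y-x^+\delta_0$. In state $y$, the ages of the customers in service form the measure $n\bar F+\varepsilon^{-1}y^\circ$. We count an abandonment as a departure at age zero. Departures at age $a$ then occur with intensity $\lambda\mu_y(da)$, where
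$$
\mu_y=n\varepsilon^2f+\varepsilon(hy^\circ+\alpha x^+\delta_0),\qquad n\varepsilon^2=1+\beta\varepsilon+c\varepsilon^2 .
$$
Between arrivals, $\tilde Y$ has generator $\lambda\mathcal G$, with
$$
\mathcal G\Psi(y)=D\Psi(y)\big[n\varepsilon^3(f-\delta_0)+\varepsilon^2(A+h)y^\circ\big]+\int\big(\Psi(y-\varepsilon\delta_a)-\Psi(y)\big)\,\mu_y(da). \tag{5.1}
$$
The first term describes aging, and its direction is tangential.

An arrival takes $(y,0)$ to $(y+\varepsilon\delta_0,u)$, with $u$ independent of $y$. Between arrivals, $R$ decreases at rate $\lambda$. The expected change of $\Psi(\tilde Y,R)$ over a unit of time is zero, so
$$
\mathbb E^0\big[\Psi(\tilde Y+\varepsilon\delta_0,u)-\Psi(\tilde Y,0)\big]+\mathbb E\big[(\mathcal G\Psi-\partial_r\Psi)(\tilde Y,R)\big]=0. \tag{5.2}
$$
For the functions $\Psi(y,r)$ used below, all terms are integrable by Lemma 2.

Write $\dot\Phi=D\Phi[\delta_0]$. Within one branch, Taylor's formula gives
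$$
\mathcal G\Phi=-\varepsilon\dot\Phi+\varepsilon^2\Big(L\Phi-\frac{c_a^2}2\ddot\Phi\Big)+\varepsilon^3\mathcal G_3\Phi+\cdots, \tag{5.3}
$$
where
$$
\mathcal G_3\Phi=-c\dot\Phi+\frac12\big\langle D^2\Phi[\delta_\cdot,\delta_\cdot],\ \beta f+hy^\circ+\alpha x^+\delta_0\big\rangle-\frac16\int D^3\Phi[\delta_a,\delta_a,\delta_a]f(a)\,da .
$$

Jumps across a break point $s\in\{0,\vartheta\}$ produce terms of another kind. Let $\ell=(x-s)/\varepsilon$, which is an integer in every state of the queue. A *profile* is a function $\theta(\ell,r)$ on $\mathbb Z\times\mathbb R_+$, continuous in $r$, such that for every $p$ there is a $C$ with
$$
|\theta(\ell,r)|\le C(1+r)^C(1+|\ell|)^{-p}.
$$
A *bulk function* has the form $\Phi(y)r^j$ with $\Phi\in\mathcal C$. A *layer function* has the form $\psi(w)\theta(\ell,r)$, where $\psi\in\mathcal T$ does not depend on $x$ and $\theta$ is a profile. The functions $\Phi,\psi,\theta$ are not allowed to depend on $\varepsilon$.

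**Lemma 3.** *Let $\Psi$ be a bulk function, or a layer function for which $\partial_r\theta$ is also a profile. Average the first integrand of (5.2) over $u$. Then both integrands have expansions $\sum_{i\le J}\varepsilon^i\Psi_i$ to every order $J$, with remainders of expected absolute value $O(\varepsilon^{J+1})$. Each $\Psi_i$ is a finite sum of bulk and layer functions and is polynomial in $c$. Moreover:*

*(a) If $\Psi$ is a layer function, only layer functions occur.*

*(b) If $\Psi=\Phi r^j$, the bulk part is the Taylor expansion of the branch at $y$. The layer parts of the two integrands at $s$ are the expansions of*
$$
1_{\{\ell=-1\}}\,\mathbb E[u^j]\,\Delta(y+\varepsilon\delta_0)\qquad\text{and}\qquad-1_{\{\ell=0\}}\,r^j\int\Delta(y-\varepsilon\delta_a)\,\mu_y(da), \tag{5.4}
$$
*where $\Delta$ is the Taylor series at $(s,w)$ of the right branch minus that of the left branch.*

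*Proof.* We begin with (b). Every jump changes $\ell$ by one. An arrival changes the branch only if $\ell=-1$, and a departure only if $\ell=0$. Hence (5.4) is exactly the correction to the Taylor expansion of the branch at $y$. The coefficients have the stated form by Lemma 1. The Taylor remainder for a jump at age $a$ is at most $C\varepsilon^{J+1}(1+a+r+\|y\|_{3,p})^C$. In a state of the queue, $\mu_y$ is a positive measure, and each of its moments is at most $C(1+\|y\|_{3,p})$ for some $p$. Lemma 2 therefore bounds the remainders.

For (a), a jump shifts $\ell$ by one and moves $w$ by $\varepsilon\delta_0^\perp$ or $-\varepsilon\delta_a^\perp$. Expand $\psi$, and substitute $y=(s+\varepsilon\ell)e+w$ in (5.1). If $s=0$, then $x^+=\varepsilon\ell^+$. If $s\ne0$, then $x^+=s^++\varepsilon\ell1_{\{s>0\}}$ as long as $|\ell|\le\lambda^{1/4}$. The region $|\ell|>\lambda^{1/4}$ contributes less than any power of $\varepsilon$, since $\theta$ is a profile. Profiles are preserved by shifts, by multiplication by $\ell$ or $\ell^+$, and by averaging over $r=u$. So all coefficients are sums of layer functions. ∎

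An *observable* is a finite linear combination of the quantities
$$
\mathbb E[\Phi R^j],\quad\mathbb E^0[\Phi]\qquad\text{(bulk)},\qquad\qquad
\varepsilon^{-1}\mathbb E[\psi\,\theta(\ell,R)],\quad\varepsilon^{-1}\mathbb E^0[\psi\,\theta(\ell)]\qquad\text{(layer)},
$$
where all functions are evaluated at $\tilde Y$. By Lemma 2, every observable is $O(\varepsilon^{-1})$. We write $T\equiv T'$ if there are observables $T_1,T_2,\dots$ such that, for every $J$,
$$
T-T'=\sum_{i=1}^J\varepsilon^iT_i+O(\varepsilon^J).
$$
The expectation of a layer function is $\varepsilon$ times an observable, so it is $\equiv0$.

**Lemma 4.** *For every observable $T$ there is a number $a$, independent of $\varepsilon$, such that $T\equiv a$.*

*Proof.* Each step applies (5.2) and Lemma 3 to a suitable $\Psi$.

**Step 1: removing $R$ from bulk observables.** Take $\Psi=\Phi r^j$ with $j\ge1$. The bulk terms of order zero give
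$$
j\,\mathbb E[\Phi R^{j-1}]\equiv\mathbb E[u^j]\,\mathbb E^0[\Phi]. \tag{5.5}
$$
In particular, $\mathbb E^0\Phi\equiv\mathbb E\Phi$ and $\mathbb E[\Phi R]\equiv\frac{\sigma^2}2\mathbb E\Phi$. Thus every bulk observable reduces to the form $\mathbb E\Phi$.

**Step 2: evaluating $\mathbb E\Phi$.** For $v\in\mathcal C$, take $\Psi=v-\varepsilon r\dot v$ and multiply (5.2) by $\varepsilon^{-2}$. Since $\mathbb Eu=1$, the bulk part of the first integrand begins with $-\frac12\ddot v$. In the second integrand, the terms $\pm\varepsilon^{-1}\dot v$ cancel by (5.3). So the bulk part begins at order zero, with
$$
-\tfrac12\mathbb E^0[\ddot v]+\mathbb E\Big[Lv-\frac{c_a^2}2\ddot v+R\ddot v\Big]\equiv\mathbb E[Lv], \tag{5.6}
$$
where we used Step 1 and $\sigma^2=1+c_a^2$.

Now let $v$ be the function of Proposition 2. Its branches agree to first order at the break points. Hence (5.4) is of order $\varepsilon^2$ for $v$, and of order $\varepsilon$ for $r\dot v$. After the multiplication by $\varepsilon^{-2}$, layer functions occur only with nonnegative powers of $\varepsilon$, and their contribution is $\equiv0$. Therefore $\mathbb E[Lv]\equiv0$, that is, $\mathbb E\Phi\equiv\pi(\Phi)$. This proves the lemma for bulk observables.

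**Step 3: moving layer observables to arrival times.** Fix $s$ and $\psi$. Let $\Pi$ be a unit-rate Poisson process, independent of $u$. Given profiles $\gamma(\ell,r)$ and $\eta(\ell)$, put
$$
\theta(\ell,r)=\mathbb E\,\eta(\ell-\Pi(r))+\int_0^r\mathbb E\,\gamma(\ell-\Pi(t),r-t)\,dt .
$$
This is a profile, $\theta(\cdot,0)=\eta$, and
$$
\partial_r\theta(\ell,r)=\theta(\ell-1,r)-\theta(\ell,r)+\gamma(\ell,r).
$$
Take $\Psi=\psi\theta$ and multiply (5.2) by $\varepsilon^{-1}$. The leading terms give
$$
\varepsilon^{-1}\mathbb E[\psi\gamma]\equiv\varepsilon^{-1}\mathbb E^0\big[\psi\,(\mathcal K\gamma+\mathcal P\eta-\eta)\big], \tag{5.7}
$$
where
$$
\mathcal K\gamma(\ell)=\mathbb E\int_0^u\gamma(\ell+1-\Pi(t),u-t)\,dt,\qquad\mathcal P\eta(\ell)=\mathbb E\,\eta(\ell+1-\Pi(u)).
$$

Let $\mathcal N$ be the linear space of profiles $\theta(\ell)$ for which $\varepsilon^{-1}\mathbb E^0[\psi\theta]$ is equivalent to a number. By (5.7) with $\eta=0$, it remains to show that $\mathcal N$ contains all rapidly decreasing sequences.

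By (5.7) with $\gamma=0$, $\mathcal N$ contains the range of $\mathcal P-I$. This operator has Fourier multiplier $\mathbb E\exp\{i\omega(1-\Pi(u))\}-1$, which is a smooth function on the circle. It vanishes only at $\omega=0$, because $\mathbb P(\Pi(u)=0)>0$. The zero is exactly double, because $1-\Pi(u)$ has mean zero and variance $\sigma^2$. Rapidly decreasing sequences are the Fourier coefficients of smooth functions. Dividing by the multiplier shows that $\mathcal N$ contains every such sequence with
$$
\sum_\ell\theta(\ell)=\sum_\ell\ell\,\theta(\ell)=0 .
$$

**Step 4: the two remaining dimensions.** Take $\Psi=1_{\{x\ge s\}}\psi(w)$ and multiply (5.2) by $\varepsilon^{-1}$. The bulk part begins at order zero. By (5.4),
$$
\varepsilon^{-1}\big(\mathbb E[\psi;\ell=0]-\mathbb E^0[\psi;\ell=-1]\big)
$$
is equivalent to a bulk observable, and hence to a number.

Next take $\Psi=v-\varepsilon r\dot v$ with $v=(x-s)^+\psi(w)$, and multiply (5.2) by $\varepsilon^{-2}$. As in Step 2, the bulk part begins at order zero. In (5.4), $\Delta=(x-s)\psi$ for $v$, while $\Delta=\psi+(x-s)\dot\psi$ for $\dot v$. It follows that
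$$
\varepsilon^{-1}\big(\mathbb E[(1+R)\psi;\ell=0]-\mathbb E^0[\psi;\ell=-1]\big)
$$
is equivalent to a number. Subtracting the preceding display, so is $\varepsilon^{-1}\mathbb E[R\psi;\ell=0]$.

By (5.7), $\mathcal N$ therefore contains
$$
\theta_1=\mathcal K1_{\{\ell=0\}}-1_{\{\ell=-1\}}\qquad\text{and}\qquad\theta_2=\mathcal K(r1_{\{\ell=0\}}).
$$
Direct summation gives $\sum\theta_1=0$, $\sum\ell\,\theta_1=\sigma^2/2$ and $\sum\theta_2=\sigma^2/2$. Together with the sequences found in Step 3, these span all rapidly decreasing sequences. ∎

*Proof of Theorem 1.* We show by induction on $j\ge0$ that every observable equals a polynomial in $\varepsilon$ up to an error $O(\varepsilon^{j-1})$. For $j=0$, the zero polynomial will do. Suppose the claim holds for $j$. By Lemma 4,
$$
T=a+\sum_{i=1}^j\varepsilon^iT_i+O(\varepsilon^j).
$$
Substituting the polynomials for the $T_i$ proves the claim for $j+1$. The $T_i$ do not depend on $j$, so neither do the resulting coefficients.

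Each coefficient and each error bound comes from finitely many applications of Lemmas 1–3 and Proposition 2. These are uniform in $(\beta,c,\vartheta)$ and preserve polynomial dependence on $c$. Now take $T=\mathbb E\varphi(\tilde X)$ or $T=\mathbb E^0\varphi(\tilde X)$. Steps 1 and 2 give $a_0=\pi(\varphi)$. This equals $\mathbb E\varphi(X(\infty))$ by Proposition 1 and the moment bound (B.1). ∎

**The first correction for Poisson arrivals.** In this case $\tilde Y$ has the same law under $\mathbb P^0$ and $\mathbb P$, and $\sigma^2=2$. Let $Lv=\varphi-\pi(\varphi)$ and take $\Psi=v$ in (5.2). By (4.2), $\partial_x^2v$ has the same jumps as $\varphi$. By Lemma 4, $\varepsilon^{-1}\mathbb P(\tilde X=s)\equiv p(s)$ for some number $p(s)$. Equations (5.3) and (5.4) now give
$$
a_1=\frac12\sum_{s\in\{0,\vartheta\}}\big(\varphi(s)-\varphi(s-)\big)p(s)-\pi\Big(\mathcal G_3v+\frac16D^3v[\delta_0,\delta_0,\delta_0]\Big). \tag{5.8}
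$$

As a check, consider the delay probability of the $M/M/n$ queue with $c=0$. Let $\rho$ be the ratio of the standard normal distribution function to its density. Then $d_0=1/(1+\beta\rho(\beta))$ and $p(0)=\beta d_0$. The function $v$ depends only on $x$, with $v'(x)=-d_0\,\rho(\beta+\min(x,0))$. Formula (5.8) evaluates to
$$
d_1=\beta d_0^2\Big[\frac13+\frac{\beta^2}6+\rho(\beta)\Big(\frac\beta2+\frac{\beta^3}6\Big)\Big],
$$
which is the correction of Janssen, van Leeuwaarden and Zwart (2011).

*Proof of Corollary 2.* The leading terms in Steps 1–4 do not involve $c$. At order $\varepsilon$ in Steps 1 and 2, $c$ enters only through the term $-c\dot v$ of $\mathcal G_3v$. Hence there are constants $d,d'$ such that, uniformly for bounded $c$,
$$
\mathbb P^0(N\ge n)=\tau+\varepsilon(d+cd')+O(\varepsilon^2). \tag{5.9}
$$

We claim that $d'<0$. Since $\alpha=0$, equation (2.5) is monotone in its input. Starting from $y=0$, raising $\beta$ to $\beta'$ therefore lowers $X(t)$ by at least $(\beta'-\beta)\int_0^t\bar F$. The lower bound in Lemma 8 of Appendix C gives $d_0(\beta')\le\tau-(\beta'-\beta)/C$ for $\beta'>\beta$ close to $\beta$.

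Fix $c>0$, and let $\lambda\to\infty$ through values for which (2.2) is an integer. The pairs $(\beta,c)$ and $(\beta+c\varepsilon,0)$ describe the same queue. Applying Theorem 1 with $J=0$ to the second pair and comparing with (5.9), we get $d+cd'\le C-c/C$, with $C$ independent of $c$. Letting $c\to\infty$ proves the claim.

Put $c^*=-d/d'$. For $|c-c^*|\le2$, (5.9) shows that the target is met if $c\ge c^*+C\varepsilon$ and missed if $c<c^*-C\varepsilon$. The delay probability is nonincreasing in $n$, by the monotonicity of the workload recursion of Kiefer and Wolfowitz (1955). The corollary follows. ∎

## A Pathwise estimates for the Volterra equation

In this appendix $z$ is a deterministic, locally bounded function, and $X$ solves (2.5). Put
$$
[z]_t=\sup_{0\le s\le t}(1+t-s)^{-2/3}\Big(|z(s)|+\Big|\int_s^tz\Big|\Big),\qquad\Lambda=1+[z]_t .
$$

**Lemma 5.** *(a) For $0\le s\le t$, $\ |X(s)|\le C\Lambda^3(1+t-s)^{2/3}$.*

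*(b) Let $X'$ solve (2.5) with input $z'$, where $|z(s)-z'(s)|\le K(1+s)^{-p-1}$ and $p\ge1$. Then $|X(t)-X'(t)|\le C(\Lambda+K)^C(1+t)^{-p}$.*

The proof uses an auxiliary lemma, which we prove afterwards. Let $f_\alpha$ be the exponential density with rate $\alpha>0$.

**Lemma 6.** *Let $\chi:\mathbb R\to[0,1]$ be measurable. Let $U$ be locally bounded, with $|U|\le1$ on $(-\infty,0]$ and*
$$
U=\chi\,(f*U)+(1-\chi)\,(f_\alpha*U)\quad\text{on }(0,\infty).
$$
*Then $|U|\le1$. For each $p$ there is a $C$, independent of $\chi$, such that*
$$
|U(t)-U(t')|\le C(1+|t-t'|)\big(1+(t\wedge t')^+\big)^{-p}.
$$

*Proof of Lemma 5.* **Case 1: $\alpha>0$.** Consider the linear equation $\xi=g+k*(\chi\xi)$ with $0\le\chi\le1$. Suppose first that $|g|\le1$, that $g$ is supported in $[-1,0]$, and that $\xi$ vanishes before $-1$. Put
$$
H(t)=\alpha\int_{-\infty}^t\chi\xi,\qquad U=\chi\xi+H .
$$
Then $H'=\alpha(U-H)$, so $H=f_\alpha*U$. Integration by parts gives $\alpha\bar F*(\chi\xi)=H-f*H$. Therefore
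$$
\xi=g+f*U-f_\alpha*U,\qquad U=\chi\,(g+f*U)+(1-\chi)\,(f_\alpha*U).
$$
Gronwall's inequality bounds $\xi$ and $U$ on $[-1,0]$, so Lemma 6 applies to a multiple of $U$. For $t>0$, $\xi(t)=\mathbb E[U(t-V)-U(t-V')]$, where $V$ and $V'$ have densities $f$ and $f_\alpha$. Hence $|\xi(t)|\le C(1+t)^{-p}$ for every $p$.

Superposition now gives, for any input $g$ on $[0,\infty)$,
$$
|\xi(s)|\le C\sum_{0\le j\le s}(1+s-j)^{-p}\sup_{[j,j+1)\cap[0,s]}|g| .
$$
For (a), take $\xi=X$, $g=z-\beta$ and $\chi=1_{\{X>0\}}$. For (b), take $\xi=X-X'$ and $g=z-z'$, and choose $\chi$ so that $\chi\xi=X^+-X'^+$.

**Case 2: $\alpha=0$ and $\beta>0$.** Let $\varrho=f+f*\varrho$ be the renewal density. Split the forcing term $f$ into pieces on unit intervals, and apply Lemma 6 with $\chi=1$ to each piece. This shows that $\varrho$ converges faster than any power of $t$. The limit is one by the elementary renewal theorem.

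Put $G=z+\varrho*z$, so that $G-f*G=z$. Since $G(s)=z(s)+\int_0^sz+((\varrho-1)*z)(s)$ for $s\ge0$, we have
$$
|G(s)-G(r)|\le C\Lambda(1+t-r)^{2/3},\qquad-\infty<r\le s\le t .
$$
Put $U(r)=X(r)^+-G(r)+\beta r$ for all real $r$, with $X=0$ on the negative axis. Because $F$ has mean one, (2.5) yields
$$
U(r)=\max\{\beta r-G(r),\,(f*U)(r)\},\qquad r\ge0 .
$$
Fix $s$, and let $U^*=\sup_{r\le s}(\beta r-G(r))$. On $(-\infty,s]$, the function $(U-U^*)^+$ is at most its convolution with $f$, and it vanishes on the negative axis. By Gronwall's inequality it is zero. Hence
$$
X(s)^+\le\sup_{r\le s}\big(G(s)-G(r)-\beta(s-r)\big)\le C\Lambda^3(1+t-s)^{2/3}.
$$
The first inequality is a pathwise analogue of the bound of Gamarnik and Goldberg (2013). Substitution in (2.5) proves (a).

For (b), the solution is monotone in the input. Replacing $z,z'$ by their maximum and minimum, we may assume $z\ge z'$, at the cost of replacing $\Lambda$ by $\Lambda+CK$. Put $\chi=1_{\{X>0\}}$. Then
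$$
0\le X-X'\le z-z'+f*\big(\chi(X-X')\big).
$$
Let $\Sigma_j$ be the sum of the first $j$ terms of an i.i.d. sequence with law $F$. Iteration gives
$$
X(t)-X'(t)\le\sum_{j\ge0}\mathbb E\Big[(z-z')(t-\Sigma_j)\prod_{i=1}^j\chi(t-\Sigma_i)\Big]. \tag{A.1}
$$
Since $F$ has all moments, $\mathbb P(\Sigma_{\lfloor t/4\rfloor}>t/2)$ decays faster than any power of $t$. So the terms with $j\le t/4$ contribute at most $CK(1+t)^{-p}$.

For the other terms, put $\omega_j(s)=\mathbb E\prod_{i=1}^j\chi(s-\Sigma_i)$. Let $\hat X$ solve (2.5) with the same $z$ and with $\beta/2$ in place of $\beta$. Convexity gives $\hat X-X\ge\beta/2+f*(\chi(\hat X-X))$. Iterating and using (a), we get for $0\le s\le t$
$$
\sum_{j\ge0}\omega_j(s)\le\frac2\beta\big(\hat X(s)-X(s)\big)\le\frac{j_0}2,\qquad j_0=\lceil C\Lambda^3(1+t)^{2/3}\rceil .
$$
Since $\omega_j$ decreases in $j$, we have $\omega_{j_0}\le1/2$ on $[0,t]$. The Markov property then gives $\omega_j(t)\le2^{-\lfloor j/j_0\rfloor}$. The terms of (A.1) with $j>t/4$ therefore contribute at most
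$$
CKj_0\,2^{-t/(4j_0)}\le CK\Lambda^C(1+t)^{-p}.\qquad∎
$$

### Proof of the auxiliary lemma

*Proof of Lemma 6.* Let a particle at $t>0$ step to the left by an amount $V$ with density $\chi(t)f+(1-\chi(t))f_\alpha$. The value of $U$ at its position is a bounded martingale until the particle enters $(-\infty,0]$. Hence $|U|\le1$.

The steps have means at least some $m_0>0$, and they are stochastically dominated by one variable with all moments. Since $\mathbb E|d-V|=d-\mathbb EV+2\mathbb E(V-d)^+$, there is a $d_*$ such that $\mathbb E|d-V|\le d-m_0/2$ for $d>d_*$.

Start two particles at $t,t'>0$, and let $d$ be their current distance. If $d>d_*$, move only the right particle. Otherwise move both, with a maximal coupling of their new positions. They then meet with probability at least some $p_0>0$, because every step density dominates $f\wedge f_\alpha$, which is positive on a half-line. Stop when they meet or when one enters $(-\infty,0]$.

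Let $s$ be the position of the left particle, and put
$$
\Xi=1_{\{d>0\}}(K_1+d)(K_2+s^+)^{-p}.
$$
Let $\bar V$ be the total length of the steps in a move. The last factor of $\Xi$ is multiplied by at most $(1+\bar V/K_2)^p$. In a move of the first kind this factor changes only if $V>d$, and then the new distance is at most $V$. So the expected change of $\Xi$, divided by $(K_2+s)^{-p}$, is at most
$$
-m_0/2+\eta\qquad\text{or}\qquad-p_0K_1+\mathbb E\bar V+\eta
$$
for the two kinds of move, where
$$
\eta=\sup\mathbb E\big[(K_1+d_*+\bar V)\big((1+\bar V/K_2)^p-1\big)\big]
$$
and the supremum is over all moves.

Choose $K_1$ large, and then $K_2$ large. Both bounds become negative, so $\Xi$ is a supermartingale. If we stop without a meeting, then $\Xi\ge K_1K_2^{-p}$. This event therefore has probability at most $C(1+|t-t'|)(1+t\wedge t')^{-p}$. By optional stopping, $|U(t)-U(t')|$ is at most twice that probability. The case $t\wedge t'\le0$ follows from $|U|\le1$. ∎

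## B Moment bounds

We treat the noise of the queue and the noise of the limit process together.

**Lemma 7.** *Let $\hat M$ be a martingale, starting at zero, in each of the Hilbert norms $\|\cdot\|_{1,p}$. Suppose that, in each norm, its quadratic variations over unit intervals are bounded in every $L^q$. Put $Z(t)=\int_0^tS_{t-r}\,d\hat M(r)$ and $\zeta=\langle1,Z\rangle$. Then $\|Z(t)\|_{1,p}$ and $[\zeta]_t$ are bounded in every $L^q$, uniformly in $t$.*

*Proof.* The bound on $Z(t)$ follows from (2.3) and the Burkholder–Davis–Gundy inequality in Hilbert space. Since $\zeta(t)=\langle1,\hat M(t)\rangle-\int_0^t\langle h,Z(r)\rangle\,dr$, the supremum of $|\zeta|$ over a unit interval is also bounded in $L^q$.

By Fubini's theorem, $\int_s^t\zeta$ is an integral against $d\hat M(r)$ over $[0,t]$. By (2.3), its integrand has norm at most $C(1+(s-r)^+)^{-2}$. Its $L^q$ norm is therefore at most $C(1+t-s)^{1/2}$. Splitting $[0,t]$ at the points $t-j$, we obtain $\mathbb E[\zeta]_t^q\le C\sum_j(1+j)^{-q/6}$. This is finite for $q>6$. ∎

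Apply Lemma 7 to $M$, and combine it with Lemma 5(a), (2.3) and (2.4). For $y\in\mathcal Y_m$ and $m\ge2$ we get
$$
\sup_{t\ge0}\mathbb E\big([z]_t^q+\|Y(t)\|_{m,p}^q\big)\le C(1+\|y\|_{m,p+3})^C. \tag{B.1}
$$

*Proof of Lemma 2.* The variable $R$ has the stationary excess law of $u$, so it has all moments. Let $E$ count arrivals. At an arrival, let $u$ denote the new value of $R$. Then $dE=\lambda\,dt+dR+(1-u)\,dE$. Compensating the departures gives, in $\mathcal Y_3$,
$$
d\tilde Y=\big(b(\tilde Y)-c\varepsilon\delta_0\big)\,dt+\varepsilon\delta_0\,dR+d\tilde M. \tag{B.2}
$$
Here $\tilde M$ is the sum of the centered jumps $\varepsilon(1-u)\delta_0$ at arrivals and the compensated jumps $-\varepsilon\delta_a$ at departures.

We check that $\tilde M$ satisfies the hypothesis of Lemma 7, uniformly in $\lambda$. For the arrivals, this follows from Assumption 1 and the usual moment bounds for renewal processes. Services start at a mean rate of at most $\lambda$, and at most $n$ are in progress. Jensen's inequality and Campbell's formula give, for the ages $a_i$ in service,
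$$
\mathbb E\Big(\frac1n\sum_i(1+a_i)^p\Big)^q\le\frac1n\mathbb E\sum_i(1+a_i)^{pq}\le\frac\lambda n\int_0^\infty(1+a)^{pq}\bar F(a)\,da\le C .
$$
If $\alpha>0$, then $Q$ is at most the number of past arrivals whose patience has not expired, so $Q/\lambda$ is bounded in $L^q$. Thus all moments of the measure $\mu_{\tilde Y}$ are bounded in $L^q$.

The departure part of the quadratic variation has jumps of size at most $C\varepsilon^2(1+a)^{2p}$, with intensity $\varepsilon^{-2}\mu_{\tilde Y}(da)$. The $q$th moment of an increasing process is bounded by a constant times the $q$th moment of its compensator plus the expected sum of the $q$th powers of its jumps (Burkholder, 1973). This verifies the hypothesis.

Variation of constants in (B.2) shows that $\tilde Y$ satisfies (2.4) with noise $\tilde M$, with $\beta+c\varepsilon$ in place of $\beta$, with $y=\tilde Y(0)-\varepsilon R(0)\delta_0$, and with the additional term
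$$
\varepsilon R(t)\delta_0+\varepsilon\int_0^tR(r)S_{t-r}A\delta_0\,dr .
$$
This term adds $\varepsilon(R-f*R)$ to the input $z$ of (2.5), and that function is the derivative of $\varepsilon\bar F*R$. Also $\mathbb E\sup_{[0,1]}(\varepsilon R)^q\le C\varepsilon^q\lambda\le C$ for $q\ge2$. Hence $[\varepsilon(R-f*R)]_t$ is bounded in $L^q$.

Since $y\in\mathcal Y_1$ almost surely, (2.3) shows that $S_ty$ and $[\langle1,S_\cdot y\rangle]_t$ tend to zero almost surely as $t\to\infty$. The law of $\tilde X(t)$ does not depend on $t$. Letting $t\to\infty$ in Lemma 5(a) therefore gives $\mathbb E|\tilde X|^q\le C$. Letting $t\to\infty$ in the equation for $\tilde Y$ then gives $\mathbb E\|\tilde Y\|_{2,p}^q\le C$.

Finally, (B.2) now bounds $\sup_{[0,1]}\|\tilde Y\|_{3,p}$ in every $L^q$. Hence
$$
\mathbb E^0\|\tilde Y\|_{3,p}^q\le\mathbb E\Big[\frac{E(1)-E(0)}\lambda\,\sup_{[0,1]}\|\tilde Y\|_{3,p}^q\Big]\le C.\qquad∎
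$$

## C The Poisson equation for the limit process

We state two auxiliary lemmas, deduce Propositions 1 and 2 from them, and then prove the lemmas.

**Lemma 8.** *For $t>0$ and any $y$, $X(t)$ has a density bounded by $C(1\wedge t)^{-1/2}$. If $y=0$ and $t\ge1$, then $\mathbb P(X(t)\in I)\ge|I|/C$ for every interval $I\subset[-1,1]$.*

**Lemma 9.** *Let $\Phi\in\mathcal C$. Then $\pi(\Phi)$ exists, does not depend on $y$, and $P_t\Phi\in\mathcal T$. For all $m,j,q$ there are $p,C$ such that*
$$
\big\|D_w^j\big(P_t\Phi-\pi(\Phi)\big)(y)\big\|\le C(1+t)^{-q}(1+\|y\|_{m,p})^C,\qquad t\ge0,
$$
*where the operator norm is taken with respect to $\|\cdot\|_{m,p}$.*

*Proof of Proposition 1.* The laws of $X(t)$ are tight by (B.1). Lemma 9, applied to smooth compactly supported functions of $x$, shows that they have a single limit point, independent of $y$. The bounds of Lemma 8 and (B.1) pass to the limit. ∎

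*Proof of Proposition 2.* By Lemma 9, $v\in\mathcal T$. Since $X(t)$ has no atoms for $t>0$, dominated convergence shows that $v$ is continuous in $x$.

**Step 1: the weak equation.** Put $v_T=\int_0^TP_t\Phi\,dt$. We claim that, for each $w$ and each $\chi\in C_c^\infty(\mathbb R)$,
$$
\int\Big(\frac{\sigma^2}2v_T\,\chi''-v_T\,\partial_x(b_0\chi)+\chi L^\perp v_T\Big)dx=\int\chi\,(P_T\Phi-\Phi)\,dx. \tag{C.1}
$$

First replace $x^+$ and $\Phi$ by their mollifications in $x$. On $[0,T]$, the solution of (2.5) is then a smooth function of $z$ in the supremum norm, and each of its derivatives is bounded. So $v_T$ is smooth in all directions, with polynomial bounds. For $y\in\mathcal Y_m$ with $m\ge2$, the equation $dY=b(Y)\,dt+dM$ gives
$$
Y(t)=y+tb(y)+M(t)+O(t^{3/2}),\qquad t\downarrow0,
$$
in $L^q$, for each norm $\|\cdot\|_{m+2,p}$. By Taylor's formula, $(P_tv_T-v_T)/t\to Lv_T$. By the semigroup property, the same quotient tends to $P_T\Phi-\Phi$. This proves (C.1) for the mollified problem.

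Now remove the mollification. By Gronwall's inequality, the mollified processes converge to $Y$ on $[0,T]$. Formula (C.4) below also holds for them, with the same $\gamma_w$ and $\Gamma_t$. Since $X(t)$ has no atoms, that formula shows that $P_t\Phi$ and its tangential derivatives converge pointwise for $t>0$, with uniform bounds. Equation (C.1) involves no other derivatives of $v_T$, and the mollified $\partial_xb_0$ converges boundedly almost everywhere. So (C.1) passes to the limit.

Subtract the constant $T\pi(\Phi)$ from $v_T$, and let $T\to\infty$ using Lemma 9. For each $w$ we obtain, as distributions in $x$,
$$
\frac{\sigma^2}2\partial_x^2v+\partial_x(b_0v)=G,\qquad G=\Phi-\pi(\Phi)+(\partial_xb_0)v-L^\perp v. \tag{C.2}
$$

**Step 2: regularity in $x$.** By Lemma 1, $G\in\mathcal T$. Integrating (C.2) once gives
$$
\frac{\sigma^2}2\partial_xv(x,w)=-b_0(x,w)v(x,w)+\int_0^xG(x',w)\,dx'+H(w).
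$$
Integrating again, over $x\in[0,1]$, expresses $H$ through $v$ and $G$ and shows that $H\in\mathcal T$. Thus $\partial_xv$ belongs to $\mathcal T$ and is continuous in $x$. Equation (C.2) now reads
$$
\frac{\sigma^2}2\partial_x^2v=\Phi-\pi(\Phi)-b_0\partial_xv-L^\perp v. \tag{C.3}
$$

On each interval of $\mathbb R\setminus\{0,\vartheta\}$, the coefficients of (C.3) are affine in $(x,w)$. Suppose that the weak derivatives $\partial_x^iv$, $i\le j$, belong to $\mathcal T$ there, where $j\ge1$. By Lemma 1, the right side of (C.3) has $j-1$ weak derivatives in $\mathcal T$. Hence $\partial_x^{j+1}v\in\mathcal T$. By induction $v\in\mathcal C$, and (C.3) holds pointwise on each branch. None of the bounds depends on the lengths of the intervals, so they are uniform in $\vartheta$.

The branches of $v$ agree at a break point for every $w$, so their tangential derivatives agree too. Together with the continuity of $\partial_xv$, this shows that $Dv$ is continuous. ∎

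### Proofs of the auxiliary lemmas

*Proof of Lemma 8.* Let $t_1=t\wedge t_0$, where $t_0\le1$ is a small constant. With $B$ as in (4.1), put $\xi=(B(t)-B(t-t_1))/\sqrt{t_1}$. Condition on the part of $M$ that is independent of $\xi$. Increasing $\xi$ by $d$ leaves $z$ unchanged before $t-t_1$. For $s\in[t-t_1,t]$ it increases $z(s)$ by
$$
\frac{d\sigma}{\sqrt{t_1}}\int_{t-t_1}^s\langle1,S_{s-r}e\rangle\,dr .
$$
The integrand lies between $1-Ct_0$ and $1$, and $k$ is bounded. If $t_0$ is small, Gronwall's inequality shows that $X(t)$ increases by an amount between $\frac12d\sigma\sqrt{t_1}$ and $2d\sigma\sqrt{t_1}$.

So $X(t)$ is an increasing bi-Lipschitz function of the standard normal variable $\xi$. This gives the upper bound. For $y=0$, the values of this function at $\xi=0$ are tight in $t$ by (B.1), which gives the lower bound. ∎

*Proof of Lemma 9.* We may assume that $m\ge2$.

**Step 1: the case $j=0$.** Let $Y,Y'$ start from $y,y'$ and be driven by the same noise. Their inputs in (2.5) differ by $\langle1,S_t(y-y')\rangle$. Lemma 5(b) and (B.1) bound $X-X'$, and then (2.3) and (2.4) bound $Y-Y'$. For all $p,q$ there is thus a $p'$ such that
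$$
\big(\mathbb E\|Y(t)-Y'(t)\|_{m,p}^2\big)^{1/2}\le C(1+t)^{-q}\big(1+\|y\|_{m,p'}+\|y'\|_{m,p'}\big)^C .
$$
If $X(t)$ and $X'(t)$ lie in the same branch, the mean value theorem bounds $\Phi(Y(t))-\Phi(Y'(t))$. For $t\ge1$ and any $d>0$, Lemma 8 shows that they lie in different branches with probability at most $Cd+d^{-1}\mathbb E|X(t)-X'(t)|$. Take $d=(1+t)^{-q/2}$, and use the Cauchy–Schwarz inequality and (B.1). Since $q$ is arbitrary, $|P_t\Phi(y)-P_t\Phi(y')|$ satisfies a bound of the displayed form.

Substitute an independent copy of $Y(s)$ for $y'$ and average, using (B.1). This bounds $|P_{t+s}\Phi(y)-P_t\Phi(y)|$ uniformly in $s$. So $\pi(\Phi)$ exists, does not depend on $y$, and the estimate holds for $j=0$.

**Step 2: tangential derivatives grow at most polynomially in $t$.** The function $t\mapsto\langle1,S_te\rangle$ decreases from one to zero, so its negative derivative $f_e(t)=\langle h,S_te\rangle$ is a probability density. For a direction $w\in\mathcal W$, let $\gamma_w$ solve the renewal equation
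$$
\gamma_w(t)=\langle h,S_tw\rangle+(f_e*\gamma_w)(t),
$$
and put
$$
\Gamma_tw=S_tw+\int_0^t\gamma_w(r)\,S_{t-r}e\,dr .
$$
Both are linear in $w$. A renewal function grows at most linearly, so
$$
|\gamma_w(t)|+\|\Gamma_tw\|_{m,p}\le C(1+t)\|w\|_{m,p}.
$$
The renewal equation says that $\langle1,\Gamma_tw\rangle$ has derivative zero. It starts at zero, so $\Gamma_tw$ is tangential for all $t$.

Let $Y$ start from $y$. The process $Y(t)+\Gamma_tw$ has the same component $X$ as $Y$. It therefore solves (2.4) with initial state $y+w$ and with $B$ replaced by $B+\sigma^{-1}\int_0^\cdot\gamma_w$. The Cameron–Martin theorem gives
$$
P_t\Phi(y+w)=\mathbb E\Big[\Phi\big(Y(t)+\Gamma_tw\big)\exp\Big(-\frac1\sigma\int_0^t\gamma_w\,dB-\frac1{2\sigma^2}\int_0^t\gamma_w^2\,dr\Big)\Big]. \tag{C.4}
$$
The right side can be differentiated in $w$ any number of times, and only tangential derivatives of $\Phi$ appear. At $w=0$, the derivatives of the exponential are polynomials in Wiener integrals of the functions $\gamma_w$ and in their inner products. With (B.1), this shows that $P_t\Phi\in\mathcal T$ and that, for each $j$, there are $p,C$ with
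$$
\|D_w^jP_t\Phi(y)\|\le C(1+t)^C(1+\|y\|_{m,p})^C. \tag{C.5}
$$

**Step 3: interpolation.** Suppose that the lemma holds for $j-1$ and all $q$. For tangential unit vectors $w_1,\dots,w_j$, put
$$
g(s)=D_w^{j-1}\big(P_t\Phi-\pi(\Phi)\big)(y+sw_j)[w_1,\dots,w_{j-1}],\qquad0\le s\le1 .
$$
For $0<d\le1$, Taylor's formula gives $|g'(0)|\le2d^{-1}\sup|g|+d\sup|g''|$. Choose $d=(1+t)^{-q-C}$, where $C$ is the exponent in (C.5) for order $j+1$. The second term then has the required bound. The first has it by the induction hypothesis, applied with exponent $2q+C$. ∎

## References

Aghajani, R. and Ramanan, K. (2019). Ergodicity of an SPDE associated with a many-server queue. *Ann. Appl. Probab.* 29.

Aghajani, R. and Ramanan, K. (2020). The limit of stationary distributions of many-server queues in the Halfin–Whitt regime. *Math. Oper. Res.* 45.

Barbour, A. D. (1986). Asymptotic expansions based on smooth functions in the central limit theorem. *Probab. Theory Related Fields* 72.

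Blanchet, J. and Glynn, P. (2006). Complete corrected diffusion approximations for the maximum of a random walk. *Ann. Appl. Probab.* 16.

Braverman, A. and Dai, J. G. (2017). Stein's method for steady-state diffusion approximations of $M/Ph/n+M$ systems. *Ann. Appl. Probab.* 27.

Braverman, A., Dai, J. G. and Fang, X. (2024). High-order steady-state diffusion approximations. *Oper. Res.* 72.

Braverman, A., Dai, J. G. and Miyazawa, M. (2017). Heavy traffic approximation for the stationary distribution of a generalized Jackson network: the BAR approach. *Stoch. Syst.* 7.

Braverman, A. and Scully, Z. (2024). Diffusion approximation error for queueing systems with general primitives. arXiv:2407.12716.

Brown, L., Gans, N., Mandelbaum, A., Sakov, A., Shen, H., Zeltyn, S. and Zhao, L. (2005). Statistical analysis of a telephone call center: a queueing-science perspective. *J. Amer. Statist. Assoc.* 100.

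Burkholder, D. L. (1973). Distribution function inequalities for martingales. *Ann. Probab.* 1.

Chatterjee, B., Maguluri, S. T. and Mukherjee, D. (2026). Higher-order approximations of sojourn times in $M/G/1$ queues via Stein's method. arXiv:2601.12197.

Dai, J. G., Dieker, A. B. and Gao, X. (2014). Validity of heavy-traffic steady-state approximations in many-server queues with abandonment. *Queueing Syst.* 78.

Dai, J. G. and He, S. (2013). Many-server queues with customer abandonment: numerical analysis of their diffusion model. *Stoch. Syst.* 3.

Gamarnik, D. and Goldberg, D. A. (2013). Steady-state $GI/GI/n$ queue in the Halfin–Whitt regime. *Ann. Appl. Probab.* 23.

Gurvich, I. (2014). Diffusion models and steady-state approximations for exponentially ergodic Markovian queues. *Ann. Appl. Probab.* 24.

Halfin, S. and Whitt, W. (1981). Heavy-traffic limits for queues with many exponential servers. *Oper. Res.* 29.

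Janssen, A. J. E. M., van Leeuwaarden, J. S. H. and Zwart, B. (2008). Corrected asymptotics for a multi-server queue in the Halfin–Whitt regime. *Queueing Syst.* 58.

Janssen, A. J. E. M., van Leeuwaarden, J. S. H. and Zwart, B. (2011). Refining square-root safety staffing by expanding Erlang C. *Oper. Res.* 59.

Kang, W. and Ramanan, K. (2012). Asymptotic approximations for stationary distributions of many-server queues with abandonment. *Ann. Appl. Probab.* 22.

Kaspi, H. and Ramanan, K. (2013). SPDE limits of many-server queues. *Ann. Appl. Probab.* 23.

Kiefer, J. and Wolfowitz, J. (1955). On the theory of queues with many servers. *Trans. Amer. Math. Soc.* 78.

van Leeuwaarden, J. S. H., Mathijsen, B. W. J. and Zwart, B. (2019). Economies-of-scale in many-server queueing systems: tutorial and partial review of the QED Halfin–Whitt heavy-traffic regime. *SIAM Rev.* 61.

Mandelbaum, A. and Momčilović, P. (2012). Queues with many servers and impatient customers. *Math. Oper. Res.* 37.

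Reed, J. (2009). The $G/GI/N$ queue in the Halfin–Whitt regime. *Ann. Appl. Probab.* 19.

Siegmund, D. (1979). Corrected diffusion approximations in certain random walk problems. *Adv. Appl. Probab.* 11.

Talay, D. and Tubaro, L. (1990). Expansion of the global error for numerical schemes solving stochastic differential equations. *Stoch. Anal. Appl.* 8.

Zhang, B., van Leeuwaarden, J. S. H. and Zwart, B. (2012). Staffing call centers with impatient customers: refinements to many-server asymptotics. *Oper. Res.* 60.
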